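# Interval Query Problem on General Median Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the tradeoff between space and query time for the *interval query problem* on median graphs of unrestricted dimension. Each vertex of an $n$-vertex median graph carries an element of a commutative semigroup, and a query asks for the sum over all vertices on shortest paths between two given vertices. For every $T$ between a fixed power of $\log n$ and $\sqrt n$, we answer queries in $O(T)$ time with a data structure constructed in $n^2/T^{\Omega(\log(\log n/\log T))}$ time and space. We also prove that this is optimal in the semigroup model, up to the constant in the exponent. Hence polylogarithmic query time costs $n^2/2^{\Theta((\log\log n)^2)}$ space, and query time $n^\varepsilon$ costs $n^{2-\Theta(\varepsilon\log(1/\varepsilon))}$ space. The algorithm combines a covering code on the vertex set with a new technique, the *rank decomposition*.

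## 1 Introduction

The *range query problem* asks us to preprocess an array over a semigroup so that the sum of any subarray can be returned quickly. Yao [14] showed that linear space and an inverse-Ackermann number of additions suffice. Results of the same kind hold for paths in trees [5] and for boxes in grids of constant dimension [7].

Kumabe [10] placed these problems in one framework. The *interval* $I[u,v]$ of a connected graph $G$ consists of the vertices on shortest $u$–$v$ paths. The graph is a *median graph* if $I[u,v]\cap I[v,w]\cap I[w,u]$ is a single vertex for all $u,v,w$. In the *interval query problem*, each vertex $z$ of a median graph has a weight $p(z)$ in a commutative semigroup. A query $(u,v)$ asks for the sum $p(I[u,v])$ of the weights in $I[u,v]$.

For cube-free median graphs, Kumabe obtained $O(\log^2 n)$ query time with $O(n\log^2 n)$ space. The applications that motivated the problem are not cube-free, however. They call for polylogarithmic query time and subquadratic preprocessing on all median graphs, and [10] leaves this open. A median graph can contain cubes of dimension $\log n$, so bounds of the form $(\log n)^{O(\text{dimension})}$ do not help.

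In this paper, we settle this question and determine the tradeoff around it. Logarithms are binary, and for $2\le T\le\sqrt n$ we write
$$\Lambda=\log\frac{\log n}{\log T}\ \ge 1 .$$

**Theorem 1.** *There is a constant $c$ such that, for every median graph with $n$ vertices and every $T$ with $\log^c n\le T\le\sqrt n$, interval queries can be answered in $O(T)$ worst-case time. The required data structure is constructed in $n^2/T^{\Omega(\Lambda)}$ time and space. The construction is randomized, and with probability at least $1-1/n$ the guarantee holds for all queries simultaneously.*

**Theorem 2.** *For all sufficiently large $n$ and all $2\le T\le\sqrt n$, there is a median graph with $n$ vertices on which every scheme in the semigroup model that uses at most $T$ summands per query stores at least $n^2/T^{31\Lambda}$ sums.*

The semigroup model is the standard one for range sums [6, 14], and we recall it in Section 7. The data structure of Theorem 1 belongs to this model. We therefore obtain the following bounds.

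| Query time | Optimal space |
|---|---|
| $\log^a n$, for a constant $a\ge c$ | $n^2/2^{\Theta((\log\log n)^2)}$ |
| $2^{\sqrt{\log n}}$ | $n^2/2^{\Theta(\sqrt{\log n}\,\log\log n)}$ |
| $n^\varepsilon$, for $0<\varepsilon\le 1/2$ | $n^{2-\Theta(\varepsilon\log(1/\varepsilon))}$ |

So polylogarithmic query time is possible with subquadratic preprocessing, and the saving exceeds every power of $\log n$. In the semigroup model, it is impossible with space $n^{2-\delta}$ for any fixed $\delta>0$. The lower bound does not cover algorithms that use subtraction. We also do not determine the best query time for near-linear space, beyond showing that it is $n^{\Omega(1)}$.

Several other problems on median graphs have recently received fast algorithms. Chepoi, Labourel and Ratel [8] gave distance labels for the cube-free case. Bénéteau, Chalopin, Chepoi and Vaxès [3] computed medians in linear time. Bergé, Ducoffe and Habib [4] obtained all eccentricities in quasilinear time, and a distance oracle with polylogarithmic query time, for all median graphs. Theorem 2 shows that interval sums behave differently from distances. To our knowledge, no nontrivial tradeoff for interval sums on general median graphs has been published.

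We use several ideas from earlier work. Recursion around a median vertex and ladder sets come from [4, 8]. The code in Section 4 is a randomized version of a direct sum of Hamming codes [9], and the use of such codes to save logarithmic factors goes back to Lupanov. Section 5 borrows secondary structures from range trees [11] and random priorities from treaps [13].

Our results apply to both examples in [10], namely solution sets of 2-SAT formulas and closed Condorcet domains. Suppose we are given the median graph of the $n$ solutions of a 2-SAT formula with $N$ variables. Since $n\le 2^N$, Theorem 1 with polylogarithmic $T$ answers a query in time polynomial in $N$ after $o(n^2)$ preprocessing. Conversely, our hard instances come from 2-SAT formulas with $O(\log^2 n)$ variables. Thus no semigroup scheme has query time polynomial in $N$ and space $n^{2-\delta}$.

### 1.1 Algorithm Overview

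We store the sums of a sparse family of intervals and partition each query interval into members of the family. Cutting the graph into small convex pieces gives space about $n^2/T$. To reach the optimal bound, each doubling of the number of pieces must save a factor $2^{\Omega(\Lambda)}$ in space rather than a factor $2$.

Suppose first that $u$ has many neighbors in $I[u,v]$. These neighbors span a large cube, so there are many ways to cut the interval near $u$. We choose the cuts so that every piece is a face of an interval with one end in a sparse code (Section 4).

In the general case, we cut along hyperplanes in the order of random ranks (Section 5). At each cut, one of the two pieces makes substantial progress. Either it enters a much smaller convex set, or one of its ends lands on a hyperplane of high rank, which few vertices touch. A piece that makes enough progress belongs to a sparse family. Every other piece ends with one end in a convex set crossed by few hyperplanes, and almost all such pieces fall under the first case.

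## 2 Basic Tools for Median Graphs

Let $G$ be a median graph with vertex set $V$, let $n=|V|$, and put $D=\log n$. We fix a root $r\in V$. The notation $\tilde O$ hides powers of $\log n$. We use a word RAM in which a semigroup element occupies one cell and an addition takes constant time.

A set $C\subseteq V$ is *convex* if $I[x,y]\subseteq C$ for all $x,y\in C$. The *gate* $g_C(x)$ of $x$ in $C$ is the vertex of $C$ that lies in $I[x,z]$ for every $z\in C$. A *median vertex* minimizes the sum of the distances to all vertices.

A *hyperplane* is a class of the equivalence relation on edges generated by being opposite in a square. Deleting a hyperplane $h$ leaves two components $H$ and $\bar H$, called its *sides* or *halfspaces*. The *boundary* $\partial H$ consists of the vertices of $H$ incident to an edge of $h$. A hyperplane *crosses* a set if both of its sides meet the set. Two hyperplanes *cross* if each crosses both sides of the other. The *ladder* $\mathrm{Lad}(x,y)$ is the set of hyperplanes that are incident to $x$ and separate $x$ from $y$.

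The following facts are standard.

**Lemma 3** ([1, 3, 4, 12]).

1. *Halfspaces and their boundaries are convex, and each hyperplane is a matching. A shortest $x$–$y$ path uses each hyperplane separating $x$ and $y$ exactly once, and no other hyperplane. The interval $I[x,y]$ is the intersection of the halfspaces containing both $x$ and $y$.*
2. *A nonempty convex set $C$ induces a median graph, whose hyperplanes are the restrictions of those crossing $C$. Every vertex $x$ has a gate in $C$, and $x$ and $g_C(x)$ are on the same side of every hyperplane crossing $C$.*
3. *Two hyperplanes cross if and only if some square has edges of both. A hyperplane that crosses $\partial H$ crosses the hyperplane of $H$.*
4. *The members of a ladder cross pairwise. A pairwise crossing family has at most $D$ members. If they are all incident to $x$, they span a cube containing $x$.*
5. *The hyperplanes and a median vertex can be computed in linear time. A median vertex lies in every halfspace with more than $n/2$ vertices.*

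If $J$ spans a cube at $x$, let $x\triangle J$ be the vertex of this cube opposite to $x$. Every cube is determined by its vertex $x$ farthest from $r$ and a subset of $\mathrm{Lad}(x,r)$. Hence $G$ has at most $n\binom{\lfloor D\rfloor}{i}$ cubes of dimension $i$, and in particular at most $nD$ edges. It has fewer than $n$ hyperplanes, since a spanning tree meets each of them.

**Lemma 4.** *Let $C$ and $C'$ be convex sets.*

1. *If $C\cap C'\neq\emptyset$, then $g_{C'}(C)\subseteq C$ and $g_{C'}\circ g_C=g_{C\cap C'}$.*
2. *If $C$ meets $I[x,y]$, then $I[x,y]\cap C=I[g_C(x),g_C(y)]$.*
3. *If $h\in\mathrm{Lad}(x,y)$ and $H$ is its side containing $x$, then $I[x,y]\cap H\subseteq\partial H$.*

**Proof.** (1) For $x\in C$ and $z\in C\cap C'$, we have $g_{C'}(x)\in I[x,z]\subseteq C$. So $g_{C'}\circ g_C$ maps into $C\cap C'$. It also preserves the side of every hyperplane crossing $C\cap C'$, and these two properties determine the gate.

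(2) This is the argument used for fibers in [10]. If $z\in I[x,y]\cap C$, then some shortest path visits $x,g_C(x),z,g_C(y),y$ in this order. This proves one inclusion and shows that both gates lie in $I[x,y]\cap C$. The other inclusion follows from convexity.

(3) By (2), the set equals $I[x,g_H(y)]$, and both ends lie in the convex set $\partial H$. ∎

In particular, suppose that $h$ separates $x\in H$ from $y\in\bar H$. Then $I[x,y]$ is the disjoint union of $I[x,g_H(y)]$ and $I[g_{\bar H}(x),y]$. We call this *splitting $(x,y)$ along $h$*.

We need two auxiliary data structures, which are given in Appendices A and B. The distance queries in the first one are known from [4].

**Lemma 5.** *After $\tilde O(n)$ preprocessing time, each of the following can be found in $\tilde O(1)$ time: the distance $d(x,y)$, the side of a hyperplane containing $x$, the ladder $\mathrm{Lad}(x,y)$, the neighbor of $x$ across an incident hyperplane, and the gate of $x$ in a halfspace.*

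**Lemma 6.** *For $1\le\rho\le n$, interval queries can be answered in $\tilde O(\rho)$ time after $\tilde O(n^2/\rho)$ preprocessing time.*

## 3 Outline and Organization

Until Section 6, we fix an integer $j\ge\log D$ and put
$$\ell=\lfloor\log(D/j)\rfloor,\qquad b=\lfloor\ell/2\rfloor,\qquad \tau=4j2^b .$$
We assume that $\ell\ge\ell_0$, where $\ell_0$ is a sufficiently large absolute constant. Then
$$j2^\ell\le D<j2^{\ell+1},\qquad \ell\le\log D,\qquad j\ell\le D/1000 .$$
Every fixed power of $D$ is $2^{O(j)}$. Our goal is query time $2^{O(j)}$ with preprocessing time $n^22^{-\Omega(j\ell)}$.

An ordered pair $(x,y)$ is *wide* if $|\mathrm{Lad}(x,y)|\ge\tau$. We prove two propositions.

**Proposition 7.** *A set $\mathcal F_1$ of pairs can be constructed in expected time $n^22^{-j\ell/4+O(j)}$ so that the following holds with probability $1-O(n^{-2})$. Given any wide pair $(x,y)$, we can find in $2^{O(j)}$ time $2^j$ pairs of $\mathcal F_1$ whose intervals partition $I[x,y]$.*

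**Proposition 8.** *There is a randomized construction of a set $\mathcal F_2$ of pairs, and an event of probability $1-O(n^{-2})$, such that the following holds conditionally on this event. The construction takes expected time $n^22^{-j\ell+O(j)}$. Given any $(u,v)$, we can find in $2^{O(j)}$ time pairs whose intervals partition $I[u,v]$, each of which is wide or belongs to $\mathcal F_2$.*

Sections 4 and 5 prove these propositions, and Section 6 derives Theorem 1. Section 7 proves Theorem 2 and can be read independently. Implementation details are in the appendices.

## 4 Decomposing Wide Intervals

### 4.1 Intervals with Many Pairs of Ends

Put $Y(x,y)=\mathrm{Lad}(x,y)\cap\mathrm{Lad}(y,x)$. Each hyperplane in this set gives another way to name the same interval.

**Lemma 9.** *For $K\subseteq Y(x,y)$, we have $I[x\triangle K,y\triangle K]=I[x,y]$ and $Y(x\triangle K,y\triangle K)=Y(x,y)$.*

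**Proof.** The same halfspaces contain both ends of either pair, so the intervals agree. The set $Y(x,y)$ spans a cube at $x$ and a cube at $y$. Hence its members are incident to $x\triangle K$ and to $y\triangle K$, and they separate these two vertices. This gives $Y(x,y)\subseteq Y(x\triangle K,y\triangle K)$. The reverse inclusion follows by symmetry. ∎

The *normal form* of $(x,y)$ is $(x\triangle K,y\triangle K)$, where $K$ consists of the members of $Y(x,y)$ that separate $x$ from $r$. By Lemma 9, it has the same interval as $(x,y)$, and it is shared by $2^{|Y(x,y)|}$ ordered pairs.

Put $\kappa=\lfloor jb/2\rfloor$. Sample $\lceil 4Dn^22^{-\kappa}\rceil$ ordered pairs independently and uniformly, and let $\mathcal N$ be the set of their normal forms. A fixed normal form with $|Y(x,y)|\ge\kappa$ is missed with probability at most $e^{-4D}\le n^{-4}$. So with probability at least $1-n^{-2}$, the set $\mathcal N$ contains all of them.

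### 4.2 A Covering Code on the Vertex Set

**Lemma 10.** *In $\tilde O(n)$ time we can construct a set $R\subseteq V$ of expected size $n2^{-jb+O(j)}$ such that the following holds with probability at least $1-n^{-2}$. For every wide pair $(x,y)$, we can find in $\tilde O(1)$ time a set $J\subseteq\mathrm{Lad}(x,y)$ with $|J|=j$ and $x\triangle J\in R$.*

**Proof.** We describe one trial. Give each hyperplane $h$ a uniformly random color in $\{1,\dots,2j\}$ and a uniformly random value $w(h)\in\mathbb F_2^b$. Choose a uniformly random $z_i\in\mathbb F_2^b$ for each color $i$. All these choices are independent. Define
$$\sigma_i(x)=z_i+\sum\{w(h): h\text{ has color }i\text{ and separates }r\text{ from }x\}.$$
These values are computed along a breadth-first search tree. Put $x$ in $R$ if $\sigma_i(x)=0$ for at least $j$ colors $i$. This happens with probability at most $4^j2^{-jb}$.

Fix a wide pair $(x,y)$. Call a color $i$ *good* if some $h\in\mathrm{Lad}(x,y)$ has color $i$ and value $\sigma_i(x)$. Because of $z_i$, the vector $\sigma_i(x)$ is independent of all colors and values. So $i$ fails to be good with probability at most
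$$\bigl(1-1/(2j2^b)\bigr)^\tau\le e^{-2}.$$
By Markov's inequality, at least $j$ colors are good with probability at least $1-2e^{-2}>1/2$. In this case, let $J$ contain one such hyperplane for each of $j$ good colors. Then $\sigma_i(x\triangle J)=0$ for these colors, so $x\triangle J\in R$.

Let $R$ be the union over $\lceil4D\rceil$ independent trials. A given wide pair fails in all trials with probability at most $n^{-4}$. A query computes its ladder and tries each trial. ∎

### 4.3 The Decomposition

**Proof of Proposition 7.** Define
$$\mathcal F_1=\mathcal N\ \cup\ \{(a\triangle K,w): a\in R,\ w\in V,\ |Y(a,w)|<\kappa+j,\ K\subseteq Y(a,w)\}.$$
The second set is listed by scanning $R\times V$, and it has at most $|R|\,n\,2^{\kappa+j}$ members. Hence the expected size and construction time are $n^22^{-jb/2+O(j)}=n^22^{-j\ell/4+O(j)}$.

Let $(x,y)$ be wide. Take $J$ from Lemma 10 and put $a=x\triangle J\in R$. For $K\subseteq J$, let $C_K$ consist of the vertices on the side of $x$ for each hyperplane in $K$, and on the side of $y$ for each hyperplane in $J\setminus K$. These $2^j$ convex sets partition $V$.

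The gate of $x$ in $C_K$ is $a\triangle K$, which lies in $I[x,y]$. The gate $w$ of $y$ in $C_K$ is found by $j$ successive gate queries, by Lemma 4(1). By Lemma 4(2),
$$I[x,y]\cap C_K=I[a\triangle K,w].$$

Every $h\in K$ is incident to $a$ and separates $a$ from $w$. By Lemma 4(3), it is also incident to $w$. Hence $K\subseteq Y(a,w)$.

If $|Y(a,w)|<\kappa+j$, then $(a\triangle K,w)\in\mathcal F_1$. Otherwise, since $Y(a,w)$ spans a cube at $a$, we have $Y(a\triangle K,w)\supseteq Y(a,w)\setminus K$. This set has at least $\kappa$ members, so the normal form of $(a\triangle K,w)$ belongs to $\mathcal N$. ∎

## 5 The Rank Decomposition of General Intervals

In this section, we prove Proposition 8. Put
$$k_0=\ell^6,\qquad m=\ell(\ell+k_0),\qquad \lambda=6D2^{k_0}.$$
Since $\ell$ is large, every $k\ge k_0$ satisfies
$$\ell+2\log k\le\sqrt k/\ell\qquad\text{and}\qquad 2\sqrt k\le k/\ell. \tag{1}$$

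Give each hyperplane an independent *rank* in $\{0,1,2,\dots\}$, with $\Pr[\text{rank}\ge k]=2^{-k}$. Order the hyperplanes by decreasing rank, breaking ties in a fixed way.

**Lemma 11.** *With probability $1-O(n^{-2})$, the following statements hold for all $x,y$ and $k$.*

1. *Every rank is at most $3D$.*
2. *If no hyperplane separating $x$ and $y$ has rank above $k$, then at most $6D$ of these hyperplanes have rank $k$.*
3. *If no hyperplane separating $x$ and $y$ has rank at least $k_0$, then $d(x,y)\le\lambda$.*

**Proof.** Statement (1) fails with probability at most $n\cdot n^{-3}$. For (2), fix $x,y,k$ and condition on the set of separating hyperplanes of rank at least $k$. If this set has more than $6D$ members, then all of them have rank exactly $k$ with probability at most $2^{-6D}$. For (3), a fixed pair fails with probability at most $(1-2^{-k_0})^\lambda\le e^{-6D}$. Take a union bound over all pairs and all $k\le3D$. ∎

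This is the event in Proposition 8, and we assume it from now on.

### 5.1 The Decomposition Tree

Each node of the tree has two nonempty convex sets $A\subseteq B$ and an integer *load* $z$. The root is $(V,V,0)$. An inner node also has a hyperplane $h$ crossing $A$. For each side $H$ of $h$, it has a *regular child* $(A\cap H,B\cap H,z)$.

A node $(A,B,z)$ is expanded by the first rule that applies.

1. If $z\ge2j\ell$, the node is a *saturated leaf*.

2. If $|A|\le n2^{-j\ell}$, the node is a *small leaf*.

3. If a hyperplane of rank at least $k_0$ crosses $A$, let $h$ be the first such hyperplane in the order, and let $k$ be its rank.
   - If a side $H$ of $h$ satisfies $|A\cap H|\le2^{-\sqrt k}|A|$, the node is *light*, and the child for $H$ is its *minor child*.
   - Otherwise the node is *heavy*. In addition to its regular children, it has a *boundary child* $(A\cap\partial H,B\cap H,z+k)$ for each side $H$.

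4. Otherwise, consider the halfspaces $H$ with $0<|A\cap H|\le2^{-m}|A|$. Let $H_1,\dots,H_q$ be those for which $A\cap H$ is maximal under inclusion. We remove them one at a time along a *peeling path* that starts at the present node.
   - The $i$th node of the path has first set $A\setminus(H_1\cup\dots\cup H_{i-1})$ and uses the hyperplane of $H_i$. We skip $H_i$ if it misses this set.
   - Its child for $H_i$ is its *minor child*, and is again expanded by rules 1–4. Its other child continues the path.
   - The path ends at a *core leaf*, whose first set is $A\setminus(H_1\cup\dots\cup H_q)$.

In rule 4, a median vertex of $A$ belongs to no $H_i$, so the core is nonempty. Once rule 4 has been applied, rule 3 never applies further down.

**Lemma 12.** *In rule 4, the set $A$ has diameter at most $\lambda$, each vertex of $A$ lies in at most $D$ of the $H_i$, and at most $\lambda2^m$ hyperplanes cross the core.*

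**Proof.** The diameter bound is Lemma 11(3).

Suppose that $H_i$ and $H_{i'}$ share a vertex. Their complements share the core, and by maximality neither contains the other. So their hyperplanes cross, and Lemma 3(4) gives the second claim.

Fix $c\in A$. For each hyperplane crossing $A$, count the vertices of $A$ that it separates from $c$. The total is $\sum_{x\in A}d(c,x)\le\lambda|A|$. A hyperplane crossing the core has more than $2^{-m}|A|$ vertices of $A$ on each side, which gives the third claim. ∎

### 5.2 Query Processing

A *piece* at a node $(A,B,z)$ is a pair $(x,y)\in A\times B$. We start with the piece $(u,v)$ at the root.

Consider a piece $(x,y)$ at an inner node with hyperplane $h$. If $x$ and $y$ are on the same side of $h$, the piece passes to the regular child for that side. Otherwise, let $x\in H$ and $y\in\bar H$, and split along $h$:

- The piece $(x,g_H(y))$ goes to the regular child for $H$.
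- The piece $(g_{\bar H}(x),y)$ goes to the boundary child for $\bar H$ if the node is heavy, and to the regular child for $\bar H$ otherwise.

These are valid pieces. Indeed, $g_H(y)\in B\cap H$ and $g_{\bar H}(x)\in A\cap\partial\bar H$ by Lemma 4(1). The intervals of the pieces that reach leaves partition $I[u,v]$.

At each split, exactly one of the two pieces goes to a minor child or a boundary child. We call this piece *charged*. The splits of a query form a binary tree, and we call its root-to-leaf paths *branches*.

**Lemma 13.** *A branch has at most $6D$ splits of each rank $k\ge k_0$, at most $\lambda$ splits on peeling paths, and $O(D^2)$ splits in total.*

**Proof.** Consider a piece $(x,y)$ on the branch. Let $A$ be the first set of its node or of an ancestor of that node, and put $y'=g_A(y)$. The later splits of the branch use distinct hyperplanes that cross $A$ and separate $x$ from $y$. Hence they separate $x$ from $y'$.

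Apply this at the first split of rank $k$. No hyperplane of larger rank crosses $A$, and $x,y'\in A$. So Lemma 11(2) gives the first bound. Applying it at the first peeling split gives the second bound, by Lemma 12.

On a single peeling path, every $H_i$ used in a split contains $x$ or $y'$, so there are at most $2D$ splits. A branch meets $O(D)$ peeling paths, since entering a minor child at least halves the set. Together with Lemma 11(1), this gives the total. ∎

**Lemma 14.** *Every query produces $2^{O(j)}$ pieces.*

**Proof.** A *run* starts with the query or with a charged piece, and follows uncharged pieces until it reaches a leaf. Runs correspond bijectively to the final pieces. Call a run *live* if it starts at an inner node. Every run except the first is created by a split in a live run. By Lemma 13, it therefore suffices to bound the number of live runs.

Choose a random branch. At each split, take the charged piece with probability
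$$\pi=\begin{cases}2^{-\ell}k^{-2}&\text{at a light or heavy node of rank }k,\\ 2^{-\ell-k_0}&\text{on a peeling path.}\end{cases}$$
We show that the final piece of each live run is reached with probability at least $2^{-29j}$.

By Lemma 13 and $D2^{-\ell}<2j$, the values of $\pi$ along a branch sum to at most
$$6D2^{-\ell}\sum_{k\ge k_0}k^{-2}+\lambda2^{-\ell-k_0}\le13j .$$
Since $1-\pi\ge4^{-\pi}$ for $\pi\le1/2$, the uncharged steps contribute a factor of at least $2^{-26j}$.

Now consider the charged steps on the branch that ends at the final piece of a live run. The last of them leads to an inner node, which has $z<2j\ell$ and $|A|>n2^{-j\ell}$.

- A charged step at a heavy node of rank $k$ adds $k$ to the load, and $\log(1/\pi)\le k/\ell$ by (1). These steps contribute a factor of at least $2^{-2j}$.
- Any other charged step shrinks $A$ by a factor of at least $2^s$. Here $s=\sqrt k$ at a light node, and $s=m$ on a peeling path, measured from the start of that path. In both cases $\log(1/\pi)\le s/\ell$. The exponents $s$ sum to less than $j\ell$, so these steps contribute a factor of at least $2^{-j}$.

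Hence there are at most $2^{29j}$ live runs. ∎

### 5.3 The Stored Pairs

The set $\mathcal F_2$ has one part for each type of leaf. We first bound the overlap of the leaves.

**Lemma 15.** *A root-to-leaf path of the decomposition tree has at most $D2^{\sqrt k}$ heavy nodes of rank $k$. Each vertex $y$ belongs to the set $B$ of at most $2^{4j}$ unsaturated leaves.*

**Proof.** At a heavy node of rank $k$, the first set of every child has size at most $(1-2^{-\sqrt k})|A|$. This gives the first claim.

For the second claim, descend randomly through the nodes whose set $B$ contains $y$. The only choice occurs at a heavy node, between the regular child and the boundary child on the side of $y$. At rank $k$, take the boundary child with probability $\pi'=2^{-\ell-\sqrt k}k^{-2}$.

By the first claim, the values of $\pi'$ along a path sum to at most $D2^{-\ell}\sum_{k\ge k_0}k^{-2}\le j$. So the regular steps contribute a factor of at least $2^{-2j}$. By (1), we have $\log(1/\pi')\le k/\ell$. On the path to an unsaturated leaf, the ranks of the boundary steps sum to less than $2j\ell$, so these steps also contribute a factor of at least $2^{-2j}$. Each such leaf is thus reached with probability at least $2^{-4j}$. ∎

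**Small leaves.** For each small leaf, we put $A\times B$ into $\mathcal F_2$. By Lemma 15, the number of these pairs is at most
$$n2^{-j\ell}\sum_{\text{small leaves}}|B|\le n^22^{-j\ell+4j}.$$

**Saturated leaves.** Let $R'$ be the union of the sets $A$ of all saturated leaves. We put $R'\times V$ into $\mathcal F_2$.

**Lemma 16.** *The expected size of $R'$ is $O(n2^{-j\ell+j})$.*

**Proof.** Let $x$ belong to the set $A$ of a saturated leaf, and let $Z$ be the set of hyperplanes of the boundary steps leading to this leaf. After a boundary step at $h$, every later first set lies in a boundary of $h$. So $h$ is incident to $x$, and every later hyperplane crosses $h$. Thus $Z$ spans a cube at $x$. Its ranks are all at least $k_0$, and they sum to at least $2j\ell$.

Give a hyperplane of rank $k$ the score $2^{k/2}$ if $k\ge k_0$, and the score $0$ otherwise. The scores are independent, and each has expectation at most $2\cdot2^{-k_0/2}$. The product of the scores over $Z$ is at least $2^{j\ell}$. There are at most $2^in\binom{\lfloor D\rfloor}{i}$ pairs consisting of an $i$-dimensional cube and one of its vertices. Therefore
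$$\mathbb E|R'|\le2^{-j\ell}\,n\sum_i\binom{\lfloor D\rfloor}{i}\bigl(4\cdot2^{-k_0/2}\bigr)^i\le2^{-j\ell}\,n\exp\bigl(4D2^{-k_0/2}\bigr)\le n2^{-j\ell+j}.$$
Conditioning on the event of Lemma 11 changes this by at most a constant factor. ∎

**Core leaves.** Let $(A,B,z)$ be a core leaf, let $y\in B$, and put $y'=g_A(y)$. For each set $W$ of fewer than $\tau$ hyperplanes crossing $A$, we define a vertex $x(y,W)$ as follows. Start at $y'$, and for each $h\in W$ in turn, take the gate in the side of $h$ not containing $y'$. We put $(x(y,W),y)$ into $\mathcal F_2$.

**Lemma 17.** *Every piece at a core leaf is wide or belongs to $\mathcal F_2$. For a fixed core leaf, there are at most $\sqrt n$ sets $W$.*

**Proof.** Let $(x,y)$ be a piece that is not wide, and put $W=\mathrm{Lad}(x,y')$. These hyperplanes cross $A$. Since $y'\in I[x,y]$, we have $W\subseteq\mathrm{Lad}(x,y)$, and so $|W|<\tau$.

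Let $C$ be the intersection of the sides containing $x$ of the members of $W$. By Lemma 4(1), $x(y,W)=g_C(y')$. This vertex lies in $I[x,y']\cap C$. If it differed from $x$, the first edge of a shortest path from $x$ to it would lie in a member of $W$ that crosses $C$, which is impossible. Hence $x=x(y,W)$.

By Lemma 12, the number of sets $W$ is at most $(e\lambda2^m/\tau)^\tau$. The logarithm of this number is at most
$$3\ell^7\tau\le12\ell^72^{-\ell/2}D\le D/2. \qquad ∎$$

By Lemmas 15 and 17, the core leaves contribute at most $n^{3/2}2^{4j}\le n^22^{-j\ell}$ pairs.

**Proof of Proposition 8.** Every final piece is wide or belongs to $\mathcal F_2$, and there are $2^{O(j)}$ of them by Lemma 14. The three parts of $\mathcal F_2$ have total expected size $n^22^{-j\ell+O(j)}$, counted with repetitions. Appendix C constructs the tree in $\tilde O(n^{1.2})$ time and lists these pairs in $\tilde O(1)$ time each. It also shows how to move a piece to its next split in $\tilde O(1)$ time. ∎

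## 6 Putting the Parts Together

**Proof of Theorem 1.** First suppose that $j$ and $\ell$ are as in Section 3. Construct $\mathcal F_1$ and $\mathcal F_2$, and build the structure of Lemma 6 with $\rho=2^{j\ell/8}$. Use it to compute $p(I[x,y])$ for every pair in $\mathcal F_1\cup\mathcal F_2$, and store the results in a search tree. Conditionally on the event of Proposition 8, the expected time is
$$\tilde O(n^2/\rho)+\rho\cdot n^22^{-j\ell/4+O(j)}=n^22^{-j\ell/8+O(j)}.$$

To answer a query, apply Proposition 8, and then apply Proposition 7 to each wide piece. The resulting intervals partition $I[u,v]$, so we add their stored sums. This takes time at most $2^{Cj}$ for an absolute constant $C\ge2$.

To bound the construction time in the worst case, abort an attempt when it exceeds four times the bound on its expected time. Each attempt finishes with probability at least $1/2$. We make up to $\lceil2D\rceil$ attempts and keep the first that finishes. The probability that none finishes, or that the guarantee of Proposition 7 or 8 fails in some attempt, is $O(D/n^2)\le1/n$. As $\ell_0$ is large, the total time and space are at most $n^22^{-j\ell/10}$.

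Now let $T$ be given, and take $c\ge2C$ and $j=\lfloor(\log T)/C\rfloor$. Then $j\ge\log D$ and $\ell\ge\Lambda$. If $\ell\ge\ell_0$, the construction above has query time at most $T$ and cost $n^2/T^{\Omega(\Lambda)}$.

If $\ell<\ell_0$, then $\Lambda$ is bounded by a constant, and we use Lemma 6 with $\rho=\sqrt T$. For sufficiently large $c$, this gives query time $O(T)$ and cost $O(n^2/T^{1/4})$. ∎

## 7 The Lower Bound

In the *semigroup model* [6, 14], a scheme for a graph stores *generators* $\sum_z\alpha_zp(z)$. The coefficients $\alpha_z$ are nonnegative integers that do not depend on $p$, and a single weight also counts as a generator. For each query, some sum of at most $T$ generators must equal $p(I[u,v])$ for every $p$. Finding these generators is free.

The semigroup is assumed to be *faithful*: two such sums that agree for every $p$ involve the same vertices. Examples are $(\mathbb N,+)$ and $(\mathbb N,\min)$. Consequently, every interval is the union of the supports of at most $T$ generators. This is the only property we use.

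### 7.1 The Hard Instance

Let $k\ge2$ and $q\ge1$ be integers. At each *position* $i=1,\dots,q$, there are $k$ *red* elements and $k$ *blue* elements. Two distinct elements *conflict* if they have the same position, or if they have consecutive positions and different colors. The vertices of $G_{k,q}$ are the conflict-free sets of elements. Two sets are adjacent if they differ in one element.

These sets are the solutions of a 2-SAT formula with $2kq$ variables. They are closed under taking subsets, so the distance between two of them is the size of their symmetric difference. They are also closed under the coordinatewise majority of three sets, because any two elements of the majority lie together in one of the three. Hence $G_{k,q}$ is a median graph, and $I[u,v]$ consists of the conflict-free sets $x$ with $u\cap v\subseteq x\subseteq u\cup v$.

**Lemma 18.** *The graph $G_{k,q}$ has at most $2(k+2)^q$ vertices.*

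**Proof.** A vertex with $e$ empty positions has at most $e+1$ maximal blocks of consecutive occupied positions, and each block has a single color. So the number of vertices is at most $\sum_e\binom qe2^{e+1}k^{q-e}=2(k+2)^q$. ∎

### 7.2 Counting the Generators

**Lemma 19.** *A scheme for $G_{k,q}$ with at most $T$ summands per query stores at least $k^{2q-10\log T}$ generators.*

**Proof.** Consider the $k^{2q}$ queries $(u,v)$ in which $u$ has a red element $u_i$ and $v$ has a blue element $v_i$ at every position $i$.

Fix one such query. Toss $q+1$ independent fair red/blue coins. Form a set $x$ by including $u_i$ if coins $i$ and $i+1$ are both red, and $v_i$ if they are both blue. Consecutive positions share a coin, so $x$ is conflict-free and lies in $I[u,v]$. Therefore one of the generators used for this query has a support $X\subseteq I[u,v]$ with $\Pr[x\in X]\ge1/T$. Assign the query to this generator.

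Let $U\subseteq u\cup v$ be the union of the sets in $X$. Call a position *incomplete* if $U$ has fewer than two elements there, and let $M$ be the number of incomplete positions. At each of them, the event $x\in X$ forbids an element that occurs in $x$ with probability $1/4$. At least $M/2$ incomplete positions have the same parity, and these depend on disjoint pairs of coins. Thus
$$1/T\le(3/4)^{M/2},$$
which gives $M\le5\log T$.

The generator determines $U$, and hence determines $u_i$ and $v_i$ at all other positions. So at most $k^{2M}\le k^{10\log T}$ queries are assigned to it. ∎

**Proof of Theorem 2.** Put $k=\lceil\log n/\log T\rceil\ge2$, and let $q$ be the largest integer with $2(k+2)^q\le n$. For large $n$, we have $q\ge1$. Attach pendant vertices to $G_{k,q}$ until it has $n$ vertices. The result is a median graph in which the old intervals are unchanged, so Lemma 19 still applies.

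By the choice of $q$, we have $(k+2)^q>n/(4k)$. Also $q\le(\log n)/2$, so $2q/k\le\log T$. Therefore
$$k^q\ge(k+2)^qe^{-2q/k}\ge\frac{n}{4kT^{3/2}}.$$
Since $T\ge2$ and $\log k\le\Lambda+1$, the number of generators is at least
$$\frac{n^2}{16k^2\,T^{3+10\log k}}\ \ge\ \frac{n^2}{T^{7+12\log k}}\ \ge\ \frac{n^2}{T^{31\Lambda}}. \qquad ∎$$

## References

1. H.-J. Bandelt and V. Chepoi. Metric graph theory and geometry: a survey. *Contemporary Mathematics* 453, 2008.
2. M. A. Bender and M. Farach-Colton. The LCA problem revisited. *LATIN*, 2000.
3. L. Bénéteau, J. Chalopin, V. Chepoi and Y. Vaxès. Medians in median graphs and their cube complexes in linear time. arXiv:1907.10398.
4. P. Bergé, G. Ducoffe and M. Habib. Quasilinear-time eccentricities computation, and more, on median graphs. arXiv:2410.10235.
5. B. Chazelle. Computing on a free tree via complexity-preserving mappings. *Algorithmica* 2, 1987.
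6. B. Chazelle. Lower bounds for orthogonal range searching: II. The arithmetic model. *Journal of the ACM* 37, 1990.
7. B. Chazelle and B. Rosenberg. Computing partial sums in multidimensional arrays. *SoCG*, 1989.
8. V. Chepoi, A. Labourel and S. Ratel. Distance and routing labeling schemes for cube-free median graphs. arXiv:1809.10508.
9. G. Cohen, I. Honkala, S. Litsyn and A. Lobstein. *Covering Codes*. North-Holland, 1997.
10. S. Kumabe. Interval query problem on cube-free median graphs. *ISAAC*, 2021. arXiv:2010.05652.
11. G. S. Lueker. A data structure for orthogonal range queries. *FOCS*, 1978.
12. H. M. Mulder. *The Interval Function of a Graph*. Mathematical Centre Tracts 132, 1980.
13. R. Seidel and C. R. Aragon. Randomized search trees. *Algorithmica* 16, 1996.
14. A. C. Yao. Space-time tradeoff for answering range queries. *STOC*, 1982.

## A Finding the Ladders and Gates

Here we prove Lemma 5. We store the incident hyperplanes of each vertex in a search tree, which answers neighbor queries. We also store one edge of each hyperplane and all crossing pairs of hyperplanes. The crossing pairs are listed from the $O(nD^2)$ squares.

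**The hierarchy.** We recursively partition $V$ into convex *cells*. Let $C$ be a cell with at least two vertices, and let $c$ be a median vertex of $C$. Let $h_1,\dots,h_q$ be the hyperplanes of the edges at $c$ inside $C$, and let $H_i$ be the side of $h_i$ not containing $c$. The children of $C$ are
$$C_i=(C\cap H_i)\setminus(H_1\cup\dots\cup H_{i-1})\quad(1\le i\le q),\qquad C_{q+1}=\{c\}.$$
Each child has at most $|C|/2$ vertices, so the depth is $O(D)$. A vertex $x\in C$ lies in $H_i$ exactly when $h_i\in\mathrm{Lad}(c,x)$. So it lies in at most $D$ of these halfspaces.

For $x\in C_i$ with $i\le q$, we store $x^-=g_{\bar H_i}(x)\in C$, the distance $d(x,x^-)$, and $\mathrm{Lad}(x,c)$. They are found by breadth-first searches in $C$ and in the sets $C\cap H_i$. These sets have total size $O(D|C|)$, so the whole construction takes $\tilde O(n)$ time.

Every $h_{i'}$ with $i'\ne i$ crosses $\bar H_i$. Hence, among $H_1,\dots,H_q$, the vertex $x^-$ lies in those that contain $x$, except for $H_i$.

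**Distances and sides.** Given distinct $x,y\in C$, descend if they are in the same child. Otherwise, suppose that $x$ is in the child $C_i$ with the smaller index. Then $y\in\bar H_i$, so $x^-\in I[x,y]$, and we replace $x$ by $x^-$. There are at most $2D$ replacements on each level.

This expresses a shortest path between the original vertices as a concatenation of $O(D^2)$ stored segments, and gives their distance. To find the side of $h$ containing $x$, compare the distances from $x$ to the two ends of the stored edge of $h$.

**Ladders.** Let $h\in\mathrm{Lad}(x,y)$, and orient the above path from $x$ to $y$. Some segment, say from $s$ to $s'$, uses $h$. By Lemma 4(3), $h$ is incident to $s$, so $h\in\mathrm{Lad}(s,s')$. There are two cases.

- If $s'=s^-$, then $\mathrm{Lad}(s,s')\subseteq\mathrm{Lad}(s,c)$, which is stored.
- If $s=(s')^-$, then $s$ is the vertex of $\bar H_i$ nearest to $s'$, and so $\mathrm{Lad}(s,s')=\{h_i\}$.

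Thus there are $O(D^3)$ candidates for $h$, and we test each of them.

**Gates.** Let $H$ be a side of $h$, and let $x\notin H$. Let $w$ be the end in $H$ of the stored edge of $h$. The unknown gate $z=g_H(x)$ lies in $I[x,w]$.

We can determine the side of $z$ for any hyperplane $h'$. It is the side of $x$ if $h'$ crosses $H$, and the side of $w$ otherwise. Moreover, $h'$ crosses $H$ if and only if it crosses $h$ or its stored edge lies inside $H$.

Now locate $z$ by descending the hierarchy. At a cell containing $z$, every $H_i$ that contains $z$ also contains $x$ or $w$. So $h_i\in\mathrm{Lad}(c,x)\cup\mathrm{Lad}(c,w)$. Testing these at most $2D$ hyperplanes identifies the child containing $z$. ∎

## B Proof of Lemma 6

We use the hierarchy of Appendix A. For each maximal cell with at most $n/\rho$ vertices, store the sums of all intervals inside it. There are at most $n^2/\rho$ such pairs of ends. We process them in order of increasing distance. Each sum with distinct ends is obtained by splitting along one hyperplane of the ladder, in $\tilde O(1)$ time.

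Consider a query piece $(x,y)$ in a larger cell $C$. If both ends lie in one child, pass the piece to that child. Otherwise, let $i$ be the smaller of the two child indices, and split along $h_i$. The part in $H_i$ lies in $C_i$ and is passed there. The other part lies in later children, and we repeat with it.

Every hyperplane used belongs to $\mathrm{Lad}(c,x)\cup\mathrm{Lad}(c,y)$, so there are at most $2D$ splits in $C$. Each cell receives at most one piece, and only $O(\rho D)$ cells have more than $n/\rho$ vertices. Hence the query takes $\tilde O(\rho)$ time. ∎

## C Construction of the Decomposition Tree

We assume the event of Lemma 11. Deleting the edges to boundary children divides the tree of Section 5 into *components*. If the root of a component has sets $A_0$ and $B_0$, then the first sets of its leaves partition $A_0$.

**The number of components.** Every heavy node has $|A|>n2^{-j\ell}$. If a vertex $y$ lies in its set $A$, then following regular children leads to an unsaturated leaf whose set $B$ contains $y$. By Lemmas 11(1) and 15, $y$ therefore lies in the set $A$ of at most $2^{4j}\cdot3D^22^{\sqrt{3D}}$ heavy nodes. So the number of heavy nodes is at most
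$$2^{j\ell+4j}\cdot3D^22^{\sqrt{3D}}\le n^{0.1}.$$
Thus there are $O(n^{0.1})$ components, and we can afford $\tilde O(n)$ time per heavy node to list the sets of its boundary children.

**Rule 3.** Consider a node of a component whose hyperplane $h$ is chosen by rule 3. No earlier hyperplane crosses its set $A$, and $A$ is cut out of $A_0$ by earlier hyperplanes. So $A$ is a connected component of the graph obtained from $G[A_0]$ by deleting the edges of all earlier hyperplanes.

Delete all hyperplanes of rank at least $k_0$ from $G[A_0]$, and insert them again in reverse order with a union–find structure. This produces all these nodes and their sizes in $\tilde O(n)$ time. We then prune the result according to rules 1 and 2.

**Rule 4.** Find a median vertex $c$ of $A$. Using a breadth-first search tree, list for each $x\in A$ the at most $\lambda$ halfspaces that contain $x$ but not $c$. Counting gives the sizes of these halfspaces in $A$.

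For two such halfspaces, $A\cap H\subseteq H'$ holds if and only if $g_H(c)\in H'$, by Lemma 3(2). So the same lists identify the maximal small halfspaces, and the child into which each vertex falls. This takes $\tilde O(\lambda|A|)$ time.

Peeling paths are nested to depth $O(D)$, and $\lambda\le n^{0.1}$. Hence all components are built in $\tilde O(n^{1.2})$ time.

**Listing the pairs.** For each component, compute the map $g_{A_0}$ on all of $V$ by breadth-first search, and record the leaf containing each vertex of $A_0$. For a node of this component,
$$B=\{y\in B_0: g_{A_0}(y)\in A\},$$
and $g_A(y)=g_{A_0}(y)$ for every $y\in B$. This gives the sets $A$ and $B$ of all leaves. Each pair of $\mathcal F_2$ is then listed in $\tilde O(1)$ time, using Lemma 5 at the core leaves.

**Moving a piece.** Equip each component with a structure for lowest common ancestors [2]. For a piece $(x,y)$ in the component, take the leaves containing $x$ and $g_{A_0}(y)$. If they coincide, the piece ends at that leaf. Otherwise, its next split occurs at their lowest common ancestor. Lemma 5 performs this split in $\tilde O(1)$ time. ∎
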